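# Asymptotic stability of ground states for the 3D Klein-Gordon-Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3D Klein-Gordon-Schrödinger system with meson mass $m$ near its ground states of large frequency $\omega$. For all $(m,\omega)$ outside a closed null set we prove asymptotic stability under radial perturbations: the solution converges to the sum of a ground state and a free wave. No spectral hypothesis and no spatial weight is needed. The perturbation is small in $H^s\times H^\sigma\times H^{\sigma-1}$, $0\le s\le\sigma<s+1$, which includes the energy space as well as $L^2$ data of infinite energy. The main step is to show that the linearized system generically has no embedded modes. We deduce this from a singularity of the ground state in the complex plane.

## 1. Introduction and main results

This paper concerns the long time behaviour of large solutions of

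$$i\partial_tu+\Delta u=-nu,\qquad \partial_t^2n+(m^2-\Delta)n=|u|^2 \tag{1.1}$$

on $\mathbb R^3$, with data

$$(u,n,\partial_tn)(0)=(u_0,n_0,n_1)\in\mathcal H:=H^s\times H^\sigma\times H^{\sigma-1}.$$

The nucleon field $u$ is complex, the meson field $n$ is real, and the Yukawa coupling has the attractive sign. The parameter $m>0$ is the meson mass divided by twice the nucleon mass. It cannot be scaled out.

Global well-posedness for $s=\sigma\ge0$ is due to Colliander, Holmer and Tzirakis [CHT]. Pecher [P, Theorem 1.4] extended it to $0\le s\le\sigma\le s+1$: there is a unique global solution which is continuous in $\mathcal H$ and satisfies $u\in L^q_{loc}H^{s,r}$ for the Schrödinger admissible pairs $(q,r)$. His proof does not depend on the signs in (1.1) or on the value of $m$. It rests on conservation of charge, and it gives neither a uniform bound nor any asymptotics. Borges and Chan [BC] recently proved scattering for small radial data; see their paper also for results on small localized data.

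Large solutions need not scatter, because there are standing waves $(e^{i\omega t}\phi_\omega,\psi_\omega)$, where

$$-\Delta\phi+\omega\phi=\psi\phi,\qquad (m^2-\Delta)\psi=\phi^2. \tag{1.2}$$

A *ground state* is a positive radial solution for which $\phi$ maximizes

$$\frac{\langle(m^2-\Delta)^{-1}f^2,f^2\rangle}{(\|\nabla f\|_2^2+\omega\|f\|_2^2)^2}.$$

Ohta [O] proved orbital stability of ground states for $m=0$. For $m>0$, Kikuchi and Ohta [KO1, KO2] proved orbital instability for small $\omega$ and orbital stability in the energy space for large $\omega$. To our knowledge, asymptotic stability has not been proved for any nonzero standing wave of (1.1).

For a large absolute constant $C_0$ put

$$\Omega:=\{(m,\omega):\ m>0,\ \omega>C_0(m+m^2)\}.$$

The ground state is unique for these parameters (Lemma 2.1). Our main result is the following.

**Theorem 1.1.** *There is a relatively closed set $\mathcal E\subset\Omega$, which meets each parabola $m^2/\omega=\mathrm{const}$ in an at most countable set, with the following property. Let $(m,\omega_0)\in\Omega\setminus\mathcal E$ and $0\le s\le\sigma<s+1$. Assume that the data are radial and that*

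$$\delta:=\|(u_0,n_0,n_1)-(\phi_{\omega_0},\psi_{\omega_0},0)\|_{\mathcal H}$$

*is sufficiently small. Then there are $\omega_+>0$, $\theta\in C^1([0,\infty))$, and solutions $u_+,n_+$ of the free Schrödinger and Klein-Gordon equations with data in $\mathcal H$, such that*

$$|\omega_+-\omega_0|+\sup_{t\ge0}\|(e^{-i\theta}u,n,\partial_tn)(t)-(\phi_{\omega_0},\psi_{\omega_0},0)\|_{\mathcal H}\lesssim\delta .$$

*Moreover, as $t\to\infty$, we have $\dot\theta(t)\to\omega_+$ and*

$$\|(u,n,\partial_tn)(t)-(e^{i\theta(t)}\phi_{\omega_+},\psi_{\omega_+},0)-(u_+,n_+,\partial_tn_+)(t)\|_{\mathcal H}\to0 .$$

**Remarks.**

1. By Fubini's theorem $\mathcal E$ is a null set. Moreover, for all but countably many $m$ the theorem applies to an open dense set of frequencies $\omega_0>C_0(m+m^2)$. Indeed, an interval of exceptional frequencies contains a point with $m^2/\omega\in\mathbb Q$, and $\mathcal E$ has only countably many such points.
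2. The case $s=\sigma=1$ is the energy space. For $s<1$ the energy may be infinite, so the uniform bound cannot be obtained from the variational theory.
3. We do not treat non-radial perturbations. We also do not know whether $\mathcal E$ is empty, so the theorem makes no claim about an individual value of $m$, such as $m=1$.

The set $\mathcal E$ is defined by the linearized system. Let $R(z)=(-\Delta-z)^{-1}$, with the convention $R(z)=R(z+i0)$ for $z\ge0$. For $\tau\ge0$ or $\operatorname{Im}\tau>0$, a *mode of frequency $\tau$* is a nonzero radial solution $(p,q,\nu)\in\langle x\rangle^2L^2$ of

$$p=R(\tau-\omega)(\psi p+\phi\nu),\quad q=R(-\tau-\omega)(\psi q+\phi\nu),\quad \nu=R(\tau^2-m^2)\big(\phi(p+q)\big). \tag{1.3}$$

This notion covers eigenvalues, embedded or not, and threshold resonances.

**Theorem 1.2.** *For $(m,\omega)\in\Omega$ there is no mode with $\operatorname{Im}\tau>0$ or $0<\tau\le m$. The set $\mathcal E$ of those $(m,\omega)\in\Omega$ which have a mode with $\tau>m$ is relatively closed, and it is at most countable on each parabola $m^2/\omega=\mathrm{const}$.*

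For the nonlinear Schrödinger equation, asymptotic stability is usually proved under spectral hypotheses of this kind [SW, BP, C]. The same is true of a classical particle coupled to a field [KS], where a Wiener condition is imposed. For small solitary waves of the 1D Zakharov system, internal modes were excluded by Martel and Rialland [MR].

The difficulty here comes from the excited states of $-\Delta+\omega-\psi$. Their energies are embedded in the meson continuum $[m,\infty)$, and one has to show that they all radiate. The coefficient in Fermi's golden rule is the Fourier transform of an analytic function at a large frequency. It is thus exponentially small, and no finite order of perturbation theory can be expected to decide the question.

We argue instead by contradiction. A mode which persists along a curve of parameters can be continued to infinite meson frequency. Since it does not radiate, its asymptotic expansion there must converge. This is incompatible with a double pole type singularity of the ground state on the imaginary axis. The idea of detecting exponentially small radiation at complex singularities goes back to Segur and Kruskal [SK]; see also Amick and McLeod [AM].

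In the nonlinear part we treat the generalized kernel and the varying phase as in Beceanu [B]. Radial symmetry is used for the quadratic terms in the spirit of Guo and Nakanishi [GN] and of [BC]. The required estimates are proved in Section 4.

All function spaces below consist of radial functions. We write $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product, $r=|x|$ and $A=m^2-\Delta$. The operator $L=-\Delta+\omega-\psi$ is nonnegative with kernel $\mathbb C\phi$. We denote by $\Pi$ the orthogonal projection onto $\phi^\perp$, and by $L^{-1}$ the inverse of $L$ on $\phi^\perp$. In Sections 4 and 5, implicit constants may depend on $m,\omega_0,s,\sigma$.

## 2. The ground states

Put $\epsilon=m/\sqrt\omega$, $\phi=\omega Q(\sqrt\omega x)$ and $\psi=\omega V(\sqrt\omega x)$. Then

$$-\Delta Q+Q=VQ,\qquad(\epsilon^2-\Delta)V=Q^2. \tag{2.1}$$

For $\epsilon=0$ this is Choquard's equation. By Lieb [Li], its ground state $(Q_0,V_0)$ is unique, radially decreasing, and minimizes the energy at fixed $L^2$ norm. By Lenzmann [Le], the operator

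$$L_+=-\Delta+1-V_0-2Q_0R(0)Q_0$$

is injective on radial functions. The next lemma is a perturbation argument of the type used in [Le, KO2].

**Lemma 2.1.** *If $C_0$ is large, the following holds in $\Omega$.*

*(a) The ground state is unique, decays exponentially, and depends smoothly on $(m,\omega)$ with values in the Schwartz class. As $\epsilon\to0$, we have $(Q,V)\to(Q_0,V_0)$ uniformly, and $V_0(0)>1$.*

*(b) There is an absolute constant $c_0\in(0,1)$ such that $m<c_0\omega$ and*

$$\langle La,a\rangle-2\langle R(0)\phi a,\phi a\rangle\ge c_0\omega\|a\|_2^2\qquad\text{for }a\in H^1,\ a\perp\phi . \tag{2.2}$$

*(c) With $\phi'=\partial_\omega\phi$, we have $d:=\langle\phi,\phi'\rangle\neq0$.*

*Proof.* (a) Maximizers exist by rearrangement and the compact embedding of radial $H^1$ in $L^{12/5}$. The kernels of $R(-\epsilon^2)$ and $R(0)$ differ by at most $\epsilon/4\pi$. Hence, as $\epsilon\to0$, the functions $Q$ form a maximizing family for the problem with $\epsilon=0$. Their norms are fixed by (2.1). Compactness and Lieb's theorem give $Q\to Q_0$ in $H^1$. The equations then give $V\to V_0$ in $L^\infty$ and $Q\to Q_0$ in $H^2$.

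The map

$$f\mapsto f-(1-\Delta)^{-1}\big(fR(-\epsilon^2)f^2\big)$$

on $H^1$ has invertible derivative at $f=Q_0$, $\epsilon=0$. The implicit function theorem yields uniqueness, and smooth dependence for $\epsilon>0$. The usual elliptic and Agmon estimates, applied to (1.2) and its derivatives, give exponential decay of all derivatives in $x,m,\omega$. Finally, $\int(V_0-1)Q_0^2=\|\nabla Q_0\|_2^2>0$ implies $V_0(0)>1$.

(b) By minimality, $L_+\ge0$ on $Q_0^\perp$. Suppose that $a\perp Q_0$ and $\langle L_+a,a\rangle=0$. Then $L_+a$ is a multiple of $Q_0$. The function $\Lambda=Q_0+\frac12x\cdot\nabla Q_0$ satisfies

$$L_+\Lambda=-Q_0,\qquad\langle\Lambda,Q_0\rangle=\tfrac14\|Q_0\|_2^2 .$$

So $a$ is a multiple of $\Lambda$, and hence $a=0$. Since $L_+-(1-\Delta)$ is compact as a form on $H^1$, it follows that $L_+$ is $H^1$-coercive on $Q_0^\perp$. By (a) this persists for small $\epsilon$, and scaling gives (2.2). We take $C_0\ge1/c_0$.

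(c) Differentiating (1.2) gives $L\phi'-2\phi R(-m^2)(\phi\phi')=-\phi$. If $d=0$, then pairing with $\phi'$ contradicts (2.2), because $R(-m^2)\le R(0)$. ∎

For a solution of (1.3), put $a=p+q$, $b=p-q$ and $z=\tau^2-m^2$. Then

$$La-2\phi\nu=\tau b,\qquad Lb=\tau a,\qquad\nu=R(z)(\phi a). \tag{2.3}$$

In particular $a\perp\phi$ if $\tau\ne0$.

**Lemma 2.2.** *Let $\operatorname{Im}\tau>0$ or $0\le\tau\le m$. Let $(p,q,\nu)$ solve (1.3), with $a\perp\phi$. Then $a=\nu=0$ and $b\in\mathbb C\phi$. If $\tau\neq0$, then also $b=0$.*

*Proof.* Here $p,q\in H^2$, and (2.3) implies

$$\langle La,a\rangle-2\langle R(z)\phi a,\phi a\rangle=\tau^2\langle L^{-1}a,a\rangle .$$

If $\tau^2\notin\mathbb R$, taking imaginary parts gives $-2\|\nu\|_2^2=\langle L^{-1}a,a\rangle$, so $a=0$. Otherwise $z\le0$ and $R(z)\le R(0)$. Then (2.2) gives

$$c_0\omega\|a\|_2^2\le m^2(c_0\omega)^{-1}\|a\|_2^2 ,$$

and again $a=0$. The remaining claims follow from (2.3). ∎

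## 3. Absence of embedded modes

In this section $\epsilon>0$ is small and fixed, and we use the rescaled variables. Thus $L=-\Delta+1-V$, and $\Pi$ projects onto $Q^\perp$. We consider the system

$$(L-\tau)p=Q\nu,\qquad(L+\tau)q=Q\nu,\qquad(-\Delta-z)\nu=Q(p+q), \tag{3.1}$$

in which $\tau$ and $z$ are independent parameters. For $\Psi=(p,q,\nu)$ its outgoing form is

$$\Psi=\mathcal RW\Psi,\qquad\mathcal R=\operatorname{diag}\big(R(\tau-1),R(-\tau-1),R(z)\big),\qquad W=\begin{pmatrix}V&0&Q\\0&V&Q\\Q&Q&0\end{pmatrix}. \tag{3.2}$$

Let $\Sigma$ be the set of $(\tau,z)\in(0,\infty)^2$ for which (3.2) has a nonzero solution in $\langle x\rangle^2L^2$. The decisive result is the following.

**Proposition 3.1.** *The set $\Sigma$ is at most countable.*

We first examine the ground state for imaginary $r$. Near $r=0$, the functions $Q$ and $V$ are even and analytic. Put $r=i\rho$, $U=V-1$ and $D=\partial_\rho^2+\frac2\rho\partial_\rho$. Then $-\Delta$ becomes $D$, and as functions of $\rho$,

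$$DQ=UQ,\qquad DU=Q^2-\epsilon^2(U+1). \tag{3.3}$$

Let $[0,\rho_*)$ be the maximal interval of existence of this real system. Once we know that $\rho_*<\infty$, we put $y=\rho_*-\rho$ and $T=-\log y$. We write

$$f\approx cy^{-\alpha}$$

if $y^\alpha f\to c$ and all $T$-derivatives of $y^\alpha f$ tend to $0$ as $T\to\infty$. Such relations can be multiplied and differentiated.

For the functions below it is enough to check that $g=y^\alpha f$ converges. Indeed, $g$ will solve a second order equation or system in $T$ which is linear in $g'$ and polynomial in $g$, and whose coefficients are bounded with all their derivatives. Then all derivatives of $g$ are bounded, and by interpolation they tend to $0$.

**Lemma 3.2.** *If $\epsilon$ is small, then $\rho_*<\infty$, the function $Q$ is increasing on $[0,\rho_*)$, and $Q\approx6y^{-2}$, $U\approx6y^{-2}$.*

*Proof.* By Lemma 2.1, $Q(0)$ and $U(0)$ lie between positive absolute constants. Let $[0,\rho_1)$ be the largest subinterval of $[0,\min(\rho_*,\epsilon^{-2}))$ on which $U>0$. On it $Q$ is increasing. By (3.3), the function $w=U-Q+\epsilon^2$ satisfies

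$$Dw+(Q+\epsilon^2)w=\epsilon^4-\epsilon^2 .$$

Hence $e=w^2+(w')^2/(Q+\epsilon^2)$ satisfies $e'\le2\epsilon^2Q(0)^{-1/2}\sqrt e$. It follows that $|U-Q|\le C$ on $[0,\rho_1)$, with an absolute constant $C$.

For small $\epsilon$ this gives $DU>0$. So $U\ge U(0)$, and therefore $U\ge cQ$ and $DQ\ge cQ^2$. For $\rho_0<\rho_1$, compare $Q$ with the supersolution $C'\rho_0^2(\rho_0^2-\rho^2)^{-2}$. This gives $Q(0)\le C'\rho_0^{-2}$, so $\rho_1$ is bounded by an absolute constant. For small $\epsilon$ we conclude that $\rho_1=\rho_*$ and that $Q\to\infty$ as $\rho\to\rho_*$.

Now $F=\rho Q$ is increasing, and $F''=UF=(1+o(1))F^2/\rho_*$. Multiplying by $F'$ and integrating, we get

$$(F')^2=\Big(\frac{2}{3\rho_*}+o(1)\Big)F^3 .$$

A second integration gives $y^2F\to6\rho_*$. Thus $y^2Q\to6$ and $y^2U\to6$. ∎

**Lemma 3.3.** *Let $L\chi=\mu\chi$ with $\mu>0$ and $0\neq\chi\in H^2$. There is no family $\tau(z)$, $\Psi(\cdot,z)$ of solutions of (3.1), bounded at $r=0$, with the following two properties:*

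* *$\tau$ and each $\Psi(r,\cdot)$, $r\ge0$, are holomorphic in $\{z_0<|z|\le\infty\}$;*
* *$\tau(\infty)=\mu$ and $\Psi(\cdot,\infty)=(\chi,0,0)$.*

*Proof.* Assume that such a family exists. We may normalize $\chi(0)=1$.

**Step 1. An upper bound.** A solution of (3.1) which is bounded at $0$ is determined by $\Psi(0)$. It extends holomorphically to any simply connected neighbourhood of the segment $[0,i\rho_*)$ in which $Q,V$ are holomorphic. It also depends holomorphically on $\Psi(0),\tau,z$. Therefore the Laurent coefficients of $\Psi(r,z)$ in $z$ are holomorphic in $r$. Those which vanish for real $r$ vanish identically. On the imaginary axis we thus have

$$\Psi=\sum_{j\ge0}(p_j,q_j,\nu_j)z^{-j},\qquad\tau=\mu+\sum_{j\ge1}\tau_jz^{-j},\qquad(p_0,q_0,\nu_0)=(\chi,0,0).$$

On the circle $|z|=2z_0$, the function $f=\rho\Psi$ satisfies $|f''|\le Cy^{-2}|f|$. Gronwall's inequality in the variable $T$ gives $|f|\lesssim y^{-M}$ for some $M$. By Cauchy's formula,

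$$|\nu_j|\le C_jy^{-M}\quad\text{for all }j,\text{ with }M\text{ independent of }j. \tag{3.4}$$

**Step 2. The coefficients.** Comparing powers of $z$ in (3.1), we find

$$\begin{aligned}
(D-U-\mu)p_j&=Q\nu_j+\textstyle\sum_{i=1}^j\tau_ip_{j-i},\\
(D-U+\mu)q_j&=Q\nu_j-\textstyle\sum_{i=1}^j\tau_iq_{j-i},\\
\nu_{j+1}&=D\nu_j-Q(p_j+q_j).
\end{aligned}\tag{3.5}$$

The quotient $h=\chi/Q$ satisfies $(\rho^2Q^2h')'=\mu\rho^2Q^2h$ and $h(0)>0$. Hence $h$ is increasing. Since $Q$ is increasing too, we have $h'\le\mu\rho h$. So $h$ has a finite positive limit at $\rho_*$. Thus $p_0\approx cy^{-2}$ with $c>0$, and

$$\nu_1\approx d_1y^{-4},\qquad d_1=-6c\ne0 .$$

Next we note that for $\alpha>2$,

$$(D-U\pm\mu)f\approx cy^{-\alpha-2}\quad\Longrightarrow\quad f\approx\frac{c}{(\alpha+3)(\alpha-2)}\,y^{-\alpha}. \tag{3.6}$$

Indeed, by Lemma 3.2, $g=y^\alpha f$ solves a linear equation in $T$ whose coefficients and right hand side converge to those of

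$$(\partial_T+\alpha+3)(\partial_T+\alpha-2)g=c .$$

Both characteristic roots are negative, so $g$ converges to the constant solution.

Let $j\geq 1$ and $\alpha=2j+2$. Suppose that $\nu_j\approx d_jy^{-\alpha}$, and that $p_i,q_i\approx\mathrm{const}\cdot y^{-2i-2}$ for $i<j$. Then the sums in (3.5) are of lower order, and (3.6) gives

$$p_j,\ q_j\approx\frac{6d_j}{(\alpha+3)(\alpha-2)}\,y^{-\alpha}.$$

Consequently $\nu_{j+1}\approx d_{j+1}y^{-\alpha-2}$, where

$$d_{j+1}=\Big(\alpha(\alpha+1)-\frac{72}{(\alpha+3)(\alpha-2)}\Big)d_j .$$

The bracket is positive for $\alpha\ge4$. By induction, $\nu_j\approx d_jy^{-2j-2}$ with $d_j\ne0$ for all $j\ge1$. This contradicts (3.4). ∎

*Proof of Proposition 3.1.* We begin with two general facts. For $k>0$ and exponentially decaying $F$, put

$$\beta=\int_0^\infty\sin(kr')\,r'F(r')\,dr' .$$

Then

$$r\,R(k^2)F(r)=\frac{\beta e^{ikr}}k-\frac1k\int_r^\infty\sin(k(r'-r))\,r'F(r')\,dr',\qquad\operatorname{Im}\langle R(k^2)F,F\rangle=\frac{4\pi}k|\beta|^2. \tag{3.7}$$

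So if the imaginary part vanishes, then $R(k^2)F$ decays exponentially and coincides with $R(k^2-i0)F$.

For a solution of (3.2), the number $\langle\mathcal RW\Psi,W\Psi\rangle=\langle\Psi,W\Psi\rangle$ is real. Each component contributes a nonnegative imaginary part, so each contribution vanishes. This is Agmon's argument [Ag]. Hence, for $(\tau,z)\in\Sigma$ with $\tau\neq1$, the solution $\Psi$ decays exponentially and may be taken real. With $a=p+q\perp Q$ and $\lambda=\tau^2$, it satisfies

$$La-2\Pi(Q\nu)=\lambda L^{-1}a,\qquad(-\Delta-z)\nu=Qa. \tag{3.8}$$

Here $a\ne0$ and $\nu\ne0$. Indeed, each of them vanishes if the other does, and then $q=0$ because $L+\tau>0$.

Second, let $(a,\nu)$ and $(\tilde a,\tilde\nu)$ be real $H^2$ solutions of (3.8), with $a,\tilde a\perp Q$ and real parameters $(\lambda,z)$ and $(\tilde\lambda,\tilde z)$. Pairing each system with the other solution and subtracting, we obtain

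$$(\lambda-\tilde\lambda)\langle L^{-1}a,\tilde a\rangle+2(z-\tilde z)\langle\nu,\tilde\nu\rangle=0. \tag{3.9}$$

**Case 1: $\tau<1$.** Let $S(z)=QR(z)Q$. The radial kernel of $R(k^2)$ on the half line is bounded by $1/|k|$ for $\operatorname{Im}k\ge0$. Hence

$$\|S(z)\|_{L^2\to L^2}\lesssim|z|^{-1/2} \tag{3.10}$$

in the cut plane, including both sides of the cut. Since $Q$ decays exponentially, $S(k^2)$ is compact and real analytic in $k>0$. For $\lambda<1$ consider

$$\mathcal F(\lambda,k)=L-\lambda L^{-1}-2\Pi S(k^2):\ H^2\cap Q^\perp\to Q^\perp .$$

This is a Fredholm operator of index $0$. If $a$ lies in its kernel, then $\operatorname{Im}\langle S(k^2)a,a\rangle=0$. By (3.7), the kernel therefore consists exactly of the solutions of (3.8) with decaying $\nu$, and it has a real basis.

For such $a$, the function $g=L^{-1/2}a$ is an eigenfunction, with eigenvalue $\lambda$, of the self-adjoint operator $H(k)$ on $Q^\perp$ defined by the form

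$$\|Lg\|_2^2-2\operatorname{Re}\langle S(k^2)L^{1/2}g,L^{1/2}g\rangle .$$

The operators $H(k)$ form an analytic family of type (B). They are locally uniformly bounded below, and their essential spectrum is $[1,\infty)$. By Rellich's theorem [K, Chapter VII], their eigenvalues below $1$ lie locally on finitely many analytic branches.

Assume that $\Sigma\cap\{\tau<1\}$ is uncountable. Then on some local branch $\lambda(k)$, the operator $\mathcal F(\lambda(k),k)$ has a kernel for uncountably many $k$. By the analytic Fredholm alternative it has a kernel for every $k$. This remains true along every analytic continuation of the branch in $\{\lambda<1\}$.

**a. The branch is decreasing.** Let $k_j\to k$, and choose normalized real kernel elements $a_j$. By the Fredholm property, a subsequence converges in $H^2$ to a kernel element $a\neq 0$ at $k$. By (3.7), $\nu_j\to\nu$ in $L^2$. Now (3.9) gives

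$$\lambda'(k)=-\frac{4k\|\nu\|_2^2}{\langle L^{-1}a,a\rangle}<0 .$$

**b. The branch continues to $k=\infty$.** At a finite right endpoint, $\lambda(k)$ has a finite limit below $1$. This limit is a discrete eigenvalue of $H$, so Rellich's theorem continues the branch. Thus $\lambda(k)$ is defined for all large $k$. By (3.10),

$$\|(L-\lambda(k)L^{-1})a\|_2\lesssim k^{-1}\|a\|_2 .$$

Since $L\ge c_0$ on $Q^\perp$, it follows that $\lambda(k)>0$ for large $k$. It also follows that $\lambda(k)\to\mu^2$, where $\mu\in(0,1)$ is an eigenvalue of $L$. This eigenvalue is simple, because we work with radial functions. Let $\chi$ be a normalized eigenfunction.

**c. Analyticity at infinity.** Substituting $\nu=R(z)Q(p+q)$ in (3.1) leads to the eigenvalue problem

$$\begin{pmatrix}L-S(z)&-S(z)\\S(z)&-L+S(z)\end{pmatrix}\begin{pmatrix}p\\q\end{pmatrix}=\tau\begin{pmatrix}p\\q\end{pmatrix}. \tag{3.11}$$

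By (3.10), for large $|z|$ it has exactly one eigenvalue $\tau(z)$ near $\mu$, and this eigenvalue is simple. Normalize the eigenvector by $\langle p,\chi\rangle=1$. Then $\tau(z)$ and $(p,q)(z)\in H^2\times H^2$ are holomorphic off the positive axis and continuous up to each side of it. They tend to $\mu$ and $(\chi,0)$ as $|z|\to\infty$. For each $r$, the function $\nu(r,z)$ is likewise holomorphic and continuous up to the cut. It is bounded, and it tends to $0$ as $z\to-\infty$.

For large $k$, take $a\neq0$ in the kernel of $\mathcal F(\lambda(k),k)$ and put

$$\tau=\sqrt{\lambda(k)},\qquad b=\tau^{-1}(La-2Q\nu),\qquad p=\tfrac12(a+b),\qquad q=\tfrac12(a-b).$$

By (3.7), $R(k^2+i0)Qa=R(k^2-i0)Qa$. So $(p,q)$ solves (3.11) on *both* sides of the cut, with the same eigenvalue near $\mu$. The boundary values of $\tau,p,q,\nu$ from above and below therefore agree. By Morera's theorem and Riemann's removable singularity theorem, these functions are holomorphic in a neighbourhood of $z=\infty$. This contradicts Lemma 3.3.

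**Case 2: $\tau=1$.** Let $z=k^2$. On $e^{\eta r}L^2$ with small $\eta>0$, the operator $\mathcal RW$ is compact and holomorphic in $k$ for $\operatorname{Im}k>-\eta$. If $k$ lies in the open first quadrant and $\Psi=\mathcal RW\Psi$, then

$$0=\operatorname{Im}\langle\Psi,W\Psi\rangle=\operatorname{Im}z\,\|\nu\|_2^2 .$$

Thus $\nu=0$, which implies $q=0$ and $p=0$. By the analytic Fredholm alternative, $\Sigma\cap\{\tau=1\}$ is discrete.

**Case 3: $\tau>1$.** For $(\tau,z)\in(0,\infty)^2$, put $\kappa_1^2=1-\tau$, $\kappa_2=\sqrt{1+\tau}$ and $\kappa_3^2=-z$. Define the Jost solution $J$ by

$$J(r)=e^{-\kappa_2r}\begin{pmatrix}0\\1\\0\end{pmatrix}-\int_r^\infty\operatorname{diag}\Big(\frac{\sinh\kappa_j(r'-r)}{\kappa_j}\Big)W(r')J(r')\,dr'. \tag{3.12}$$

Since $\kappa_2>|\operatorname{Re}\kappa_j|$ for $j=1,3$, the Volterra equation for $e^{\kappa_2r}J$ has a kernel bounded by $r'|W(r')|$. So $J$ exists, is real, and is real analytic in $(\tau,z)$. The function $J/r$ solves (3.1) for $r>0$.

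The set

$$\mathcal Z=\{(\tau,z):J(0)=0\}$$

is closed in $(0,\infty)^2$ and contained in $\Sigma$. For $\tau>1$, the first and third components of the free system are oscillatory. Hence the exponentially decaying solutions are the multiples of $J/r$, and $\Sigma\cap\{\tau>1\}\subset\mathcal Z$. It suffices to show that all points of $\mathcal Z$ are isolated.

Let $a_{\tau,z},\nu_{\tau,z}\in L^2$ be the components formed from $J/r$. Fix $(\tau_0,z_0)\in\mathcal Z$, with components $a,\nu$. By (3.9), the analytic function

$$(\tau^2-\tau_0^2)\langle L^{-1}a,a_{\tau,z}\rangle+2(z-z_0)\langle\nu,\nu_{\tau,z}\rangle$$

vanishes on $\mathcal Z$. Both of its partial derivatives at $(\tau_0,z_0)$ are positive. Near this point, $\mathcal Z$ is therefore contained in a decreasing analytic graph $\tau=\tau(z)$. Since $J(0)$ is analytic along the graph, either the point is isolated or the whole graph belongs to $\mathcal Z$.

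In the second case we continue the graph towards larger $z$. By Case 1 it never enters $\{\tau<1\}$. Since $\mathcal Z$ is closed, it continues to $z=\infty$, and $\tau\to\tau_\infty\ge1$. The third entry of the kernel in (3.12) is $O(z^{-1/2})$. Hence $J\to(0,rq_\infty,0)$, where $q_\infty\ne0$ is decaying, regular at $0$, and satisfies $(L+\tau_\infty)q_\infty=0$. This is impossible, because $L\ge0$. ∎

*Proof of Theorem 1.2.* We enlarge $C_0$ so that Lemma 3.2 applies. The first assertion is Lemma 2.2.

After rescaling, a mode of frequency $\omega\tau>m$ gives a point $(\tau,z)\in\Sigma$ with $z=\omega\tau^2-\epsilon^2$. For fixed $\epsilon$, the frequency $\omega=(z+\epsilon^2)/\tau^2$ therefore lies in an at most countable set.

It remains to prove that $\mathcal E$ is closed. The operator on the right of (1.3) is compact on $\langle x\rangle^2L^2$ and norm continuous in $(m,\omega,\tau)$ for $\tau\ge0$. By the usual resolvent estimates [Ag], its norm tends to $0$ as $\tau\to\infty$, locally uniformly in $(m,\omega)$. So a limit point of $\mathcal E$ in $\Omega$ has a mode with $\tau\ge m$. Lemma 2.2 excludes $\tau=m$. ∎

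## 4. Trilinear estimates for radial functions

For a right continuous function $f$ with values in a Hilbert space, let

$$\|f\|_{V^2}=\sup_t\|f(t)\|+\sup_{t_0<\dots<t_l}\Big(\sum_j\|f(t_{j+1})-f(t_j)\|^2\Big)^{1/2}.$$

We write $u\in V^2_SH^s$ if $e^{-it\Delta}u\in V^2(H^s)$, and $w\in V^2_KH^\sigma$ if $e^{itA^{1/2}}w\in V^2(H^\sigma)$. Functions on bounded time intervals are extended by zero. We use two facts from [HHK, Section 2].

* **(V1)** Let $q>2$. An $L^q_tL^r_x$ estimate for free waves with data in a closed subspace of $L^2$ extends to the corresponding $V^2$ space. This is the embedding $V^2\subset U^q$. The spatial norm may be taken over a subset of $\mathbb R^3$.
* **(V2)** The smooth cutoff $\mathcal Q$ to distance at most $m/8$ from the characteristic surface is bounded on these spaces, and $\|(1-\mathcal Q)f\|_{L^2_{t,x}}\lesssim\|f\|_{V^2}$.

Let $f_N$ and $f_{\le N}$ denote the usual dyadic pieces. The cutoff defining $f_{\le N}$ equals $1$ for $|\xi|\le N$ and vanishes for $|\xi|\ge2N$. At frequencies $\lesssim1$, the Klein-Gordon flow has the same dispersive and Strichartz estimates as the Schrödinger flow, in one and in three dimensions.

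**Lemma 4.1.** *Let each of $f,g$ be a radial function of norm $1$ in $V^2_SL^2$ or in $V^2_KL^2$. Assume that the group speed is at least $c$ on the frequency support of $f$. Assume that $g$ has frequency $\sim N$, where $N\le1$ in the Klein-Gordon case. Then*

$$\|fg\|_{L^{4/3}_tL^{3/2}_x}\lesssim c^{-5/12}N^{-1/12}.$$

*Proof.* First let $f$ and $g$ be free waves. Then $rf$ is an odd one-dimensional wave, and Plancherel's theorem in $t$ gives $\sup_r\|rf\|_{L^2_t}^2\lesssim1/c$. Hence

$$\|f\|_{L^2_tL^2(r\le2\rho)}\lesssim(\rho/c)^{1/2}.$$

Interpolating with the $L^\infty_tL^2_x$ bound, we get

$$\|f\|_{L^{12/5}_tL^2(r\le2\rho)}\lesssim(\rho/c)^{5/12}. \tag{4.1}$$

In the same way, $\|rg\|_{L^2_tL^2_r([\rho,2\rho])}\lesssim(\rho/N)^{1/2}$. The one-dimensional Strichartz estimate gives $\|rg\|_{L^4_tL^\infty_r}\lesssim1$. By Hölder's inequality,

$$\|rg\|_{L^3_tL^6_r([\rho,2\rho])}\lesssim(\rho/N)^{1/6}.$$

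In three-dimensional norms this is the first of the bounds

$$\|g\|_{L^3_tL^6(\rho\le r\le2\rho)}\lesssim\rho^{-1/2}N^{-1/6},\qquad\|g\|_{L^3_tL^6_x}\lesssim N^{1/3}. \tag{4.2}$$

The second follows from the $L^3_tL^{18/5}_x$ Strichartz estimate and Bernstein's inequality.

By (V1), the estimates (4.1) and (4.2) hold for the given $f$ and $g$. We apply Hölder's inequality on $\{r\le1/N\}$ and on the dyadic shells outside this ball. This gives the bound

$$N^{1/3}(cN)^{-5/12}+\sum_{\rho\ge1/N}\rho^{-1/2}N^{-1/6}(\rho/c)^{5/12}\lesssim c^{-5/12}N^{-1/12}.\qquad∎$$

Fix a dyadic number $N_0\le\frac14$ with $64N_0^2\le m$. For Schrödinger functions we use only $N\ge N_0$, and we let $u_{N_0}$ stand for $u_{\le N_0}$.

**Proposition 4.2.** *For radial functions with compact support in time, and $N=\max(N_1,N_2)$, we have*

$$\Big|\iint w\,u_{N_1}\overline{v_{N_2}}\,dx\,dt\Big|\lesssim N^{-1/12}\|w\|_{V^2_KL^2}\|u_{N_1}\|_{V^2_SL^2}\|v_{N_2}\|_{V^2_SL^2}.$$

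*Proof.* Normalize the three norms to $1$, and put $M_0=4N_0^2/N\le1$.

**Case 1: the contribution of $w_{\le M_0}$.** If $\xi_1,\xi_2$ are the two Schrödinger frequencies, then

$$\big||\xi_1|^2-|\xi_2|^2\big|\le8M_0N\le m/2 .$$

The symbol of $A^{1/2}$ is at least $m$. So the integral vanishes if $\mathcal Q$ is applied to all three factors. In each remaining term, one factor carries $1-\mathcal Q$.

**a.** If this factor is $w$, we place it in $L^2_tL^3_x$, and the other two in $L^4_tL^3_x$.

**b.** If it is a Schrödinger factor, we place it in $L^2_{t,x}$, the other Schrödinger factor in $L^4_tL^3_x$, and $w_{\le M_0}$ in $L^4_tL^6_x$.

In both cases (V1), (V2) and Bernstein's inequality give the bound $M_0^{1/2}\lesssim N^{-1/2}$.

**Case 2: the contribution of $w_{>M_0}$.** This vanishes if $N=N_0$. Otherwise we only use absolute values, so we may assume $N_1=N$. We place $v_{N_2}$ in $L^4_tL^3_x$. Lemma 4.1 gives

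$$\|w_{>1}u_N\|_{L^{4/3}_tL^{3/2}_x}\lesssim N^{-1/12}.$$

With the roles of the two factors exchanged, it gives

$$\sum_{M_0<M\le1}\|u_Nw_M\|_{L^{4/3}_tL^{3/2}_x}\lesssim N^{-5/12}M_0^{-1/12}\lesssim N^{-1/3}.\qquad∎$$

**Corollary 4.3.** *Let $0\le s\le\sigma\le s+1$. For radial functions with compact support in time,*

$$\Big|\iint wu\bar v\Big|\lesssim\|w\|_{V^2_KH^\sigma}\|u\|_{V^2_SH^s}\|v\|_{V^2_SH^{-s}},\qquad\Big|\iint wu\bar v\Big|\lesssim\|w\|_{V^2_KH^{1-\sigma}}\|u\|_{V^2_SH^s}\|v\|_{V^2_SH^s}.$$

*The same estimates hold with $\bar w$ in place of $w$ in the integrals.*

*Proof.* Decompose $u$ and $v$ dyadically. In the first estimate, either $N_2\lesssim N_1$, or $w$ has frequency $\sim N_2$. So the factor $N_2^s$ is absorbed by $u$ or by $w$. In the second estimate, $w$ has frequency $\lesssim N$, and $N^{\max(\sigma-1,0)}\lesssim N^s$. In both cases $\sum_{N_1,N_2}N^{-1/12}<\infty$. For $\bar w$, conjugate the integral; Proposition 4.2 is symmetric in the two Schrödinger factors. ∎

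## 5. Asymptotic stability

Fix $(m,\omega_0)\in\Omega\setminus\mathcal E$ and $0\le s\le\sigma<s+1$. We regard $\mathcal H$ as a real Hilbert space of vectors $Z=(v_1,v_2,\nu,\pi)$, where $v=v_1+iv_2$. Define

$$\begin{aligned}
\mathcal A_0Z&=(-\Delta v_2,\ \Delta v_1,\ \pi,\ -A\nu),&\mathcal JZ&=(v_2,\ -v_1,\ 0,\ 0),\\
\mathcal V_\omega Z&=(-\psi v_2,\ \psi v_1+\phi\nu,\ 0,\ 2\phi v_1),&\mathcal N(Z)&=(-\nu v_2,\ \nu v_1,\ 0,\ |v|^2).
\end{aligned}$$

The linearized operator is $\mathcal A_\omega=\mathcal A_0+\omega\mathcal J+\mathcal V_\omega$. The free group $e^{t\mathcal A_0}$ acts as $e^{it\Delta}$ on $v$, and as $e^{-itA^{1/2}}$ on $w=\nu+iA^{-1/2}\pi$. We choose the norm of $\mathcal H$ so that this group is isometric. It commutes with $e^{\theta\mathcal J}$, which multiplies $v$ by $e^{-i\theta}$.

With primes denoting $\omega$-derivatives, put

$$e_1=(0,\phi,0,0),\qquad e_2=(\phi',0,\psi',0),$$

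$$\ell_1(Z)=\langle v_2,\phi'\rangle+\tfrac12\langle\pi,\psi'\rangle,\qquad\ell_2(Z)=\langle v_1,\phi\rangle .$$

Differentiating (1.2) gives $L\phi'=-\phi+\phi\psi'$ and $A\psi'=2\phi\phi'$. Hence

$$\ell_2\mathcal A_\omega=0,\qquad\ell_1\mathcal A_\omega=\ell_2,\qquad\ell_i(e_j)=d\,\delta_{ij}. \tag{5.1}$$

Let

$$P_\omega=d^{-1}(e_1\ell_1+e_2\ell_2),\qquad\mathcal B_\omega=\mathcal V_\omega-P_\omega .$$

The spaces $\mathcal H_\pm$, with norms $\|\langle x\rangle^{\pm2}Z\|_{\mathcal H}$, are dual to each other with respect to the scalar product of $\mathcal H$, up to equivalence of norms. The operator $\mathcal B_\omega:\mathcal H_-\to\mathcal H_+$ is bounded, because $s\le\sigma\le s+1$. It depends smoothly on $\omega$. We also have

$$\|e^{t\mathcal A_0}\|_{\mathcal H_+\to\mathcal H_-}\lesssim\langle t\rangle^{-3/2}. \tag{5.2}$$

Indeed, powers of $A$ have the usual mapping properties on the weighted spaces, so (5.2) reduces to weighted $L^2$ bounds for the two half-flows. For the Schrödinger flow and the low Klein-Gordon frequencies, these follow from the dispersive estimate. For the high Klein-Gordon frequencies, two integrations by parts in $\xi$ give the bound $\langle t\rangle^{-2}$.

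We work with the norm and the Duhamel operator

$$\|Y\|_{X_T}=\|e^{-t\mathcal A_0}Y\|_{V^2([0,T];\mathcal H)}+\|Y\|_{L^2([0,T];\mathcal H_-)},\qquad\mathcal IF(t)=\int_0^te^{(t-t')\mathcal A_0}F(t')\,dt' .$$

**Proposition 5.1.** *Uniformly in $T$,*

$$\|e^{t\mathcal A_0}Z_0\|_{X_T}\lesssim\|Z_0\|_{\mathcal H},\qquad\|\mathcal IF\|_{X_T}\lesssim\|F\|_{L^2\mathcal H_+},\qquad\|\mathcal I\mathcal N(Y)\|_{X_T}\lesssim\|Y\|_{X_T}^2 .$$

*Proof.* By (5.2) and Young's inequality, $\mathcal I$ maps $L^2\mathcal H_+$ to $L^2\mathcal H_-$. The $TT^*$ argument gives the first estimate. It also gives

$$\Big\|\int_Ie^{-t\mathcal A_0}F\,dt\Big\|_{\mathcal H}\lesssim\|F\|_{L^2(I;\mathcal H_+)}$$

for every interval $I$. Summing the squares over a partition proves the second estimate.

Next, Corollary 4.3 implies

$$\Big|\int_0^T(\mathcal N(Y),\tilde Y)_{\mathcal H}\,dt\Big|\lesssim\|Y\|_{X_T}^2\|e^{-t\mathcal A_0}\tilde Y\|_{V^2}$$

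for test functions $\tilde Y$, which we may take to have bounded frequency. The choice

$$\tilde Y=\sum_j1_{[t_j,t_{j+1})}e^{t\mathcal A_0}Z_j,\qquad\sum_j\|Z_j\|_{\mathcal H}^2\le1,$$

bounds the $V^2$ norm of the profile of $\mathcal I\mathcal N(Y)$. The choice

$$\tilde Y=\int_t^Te^{(t-t')\mathcal A_0}F(t')\,dt',\qquad\|F\|_{L^2\mathcal H_+}\le1,$$

bounds its $L^2\mathcal H_-$ norm, by the second estimate with time reversed. ∎

The spectral information enters through the kernel

$$K(t)=e^{t(\mathcal A_0+\omega_0\mathcal J)}\mathcal B_{\omega_0},\qquad t\ge0 .$$

**Proposition 5.2.** *If $Z,G\in L^2([0,T];\mathcal H_-)$ and*

$$Z(t)=G(t)+\int_0^tK(t-t')Z(t')\,dt',$$

*then $\|Z\|_{L^2\mathcal H_-}\lesssim\|G\|_{L^2\mathcal H_-}$, uniformly in $T$.*

*Proof.* We complexify $\mathcal H_-$. For $t>0$ the operator $K(t)$ is compact on this space, for three reasons:

* $P_{\omega_0}$ has finite rank;
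* $\langle x\rangle^{-2}e^{it\Delta}\langle x\rangle^{-2}$ is Hilbert-Schmidt on $L^2$;
* multiplication by $\phi$ is compact from $\langle x\rangle^2H^s$ to $\langle x\rangle^{-2}H^{\sigma-1}$, since $\sigma<s+1$.

By (5.2) and dominated convergence, $K$ is the $L^1$ limit of its finite rank compressions. Hence its Laplace transform $\hat K(\zeta)$ is compact and norm continuous for $\operatorname{Re}\zeta\ge0$, and holomorphic in the interior. By the Riemann-Lebesgue lemma it tends to $0$ in norm as $|\zeta|\to\infty$.

We claim that $1-\hat K(\zeta)$ is injective. Let $Z=\hat K(\zeta)Z$. Then

$$(\zeta-\mathcal A_{\omega_0}+P_{\omega_0})Z=0$$

in the sense of distributions. By (5.1),

$$(\zeta+1)\ell_2(Z)=0,\qquad(\zeta+1)\ell_1(Z)=\ell_2(Z).$$

So $\ell_1(Z)=\ell_2(Z)=0$, and

$$Z=\lim_{\eta\downarrow0}(\zeta+\eta-\mathcal A_0-\omega_0\mathcal J)^{-1}\mathcal V_{\omega_0}Z .$$

Write $\zeta=-i\tau$. Since the operators are real, complex conjugation allows us to assume that $\operatorname{Im}\tau>0$ or $\tau\ge0$. With $p=v_1+iv_2$ and $q=v_1-iv_2$, the last equation is exactly (1.3) together with $\pi=\zeta\nu$.

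If $\tau>m$, then $Z=0$, because $(m,\omega_0)\notin\mathcal E$. Otherwise Lemma 2.2 shows that $Z\in\mathbb Ce_1$, and $\ell_1(Z)=0$ gives $Z=0$. This proves the claim.

It follows that $(1-\hat K(\zeta))^{-1}$ is bounded and holomorphic in the right half plane. By the Paley-Wiener theorem, the equation with right hand side $1_{[0,T]}G$ has a solution in $L^2(\mathbb R_+;\mathcal H_-)$ satisfying the asserted bound. By uniqueness for Volterra equations, this solution agrees with $Z$ on $[0,T]$. ∎

*Proof of Theorem 1.1.* Let $\mathcal E$ be the set from Theorem 1.2. The solution exists globally by [P], and it is radial by uniqueness.

**Step 1. Modulation.** As long as the solution stays close to the orbit of the ground state, we can write

$$u=e^{i\theta(t)}(\phi_{\omega(t)}+v),\qquad n=\psi_{\omega(t)}+\nu,\qquad\partial_tn=\pi,\qquad P_{\omega(t)}Z=0 .$$

This follows from the implicit function theorem, because $d\neq0$. Initially,

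$$|\omega(0)-\omega_0|+\|Z(0)\|_{\mathcal H}\lesssim\delta .$$

The conditions $\ell_j(Z)=0$ only test the solution against Schwartz functions, so $\theta$ and $\omega$ are $C^1$. With $\gamma=\dot\theta-\omega$, system (1.1) becomes

$$\dot Z=\mathcal A_\omega Z+\gamma\mathcal JZ-\gamma e_1-\dot\omega e_2+\mathcal N(Z). \tag{5.3}$$

Differentiating $\ell_j(Z)=0$ and using (5.1), we obtain

$$\begin{aligned}
d\,\gamma&=\gamma\,\ell_1(\mathcal JZ)+\dot\omega\,\ell_1'(Z)+\ell_1(\mathcal N(Z)),\\
d\,\dot\omega&=\gamma\,\ell_2(\mathcal JZ)+\dot\omega\,\ell_2'(Z)+\ell_2(\mathcal N(Z)).
\end{aligned}$$

For small $Z$ it follows that

$$|\gamma|+|\dot\omega|\lesssim\|Z\|_{\mathcal H_-}^2. \tag{5.4}$$

Let $Y=e^{-\theta\mathcal J}Z$. This is the difference between the solution and $(e^{i\theta}\phi_\omega,\psi_\omega,0)$. Since $P_\omega Z=0$, equation (5.3) can be written as

$$\dot Y=\mathcal A_0Y+e^{-\theta\mathcal J}(\mathcal B_{\omega_0}Z+E)+\mathcal N(Y),\qquad E=(\mathcal B_\omega-\mathcal B_{\omega_0})Z-\gamma e_1-\dot\omega e_2. \tag{5.5}$$

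**Step 2. The a priori bound.** Put

$$\eta(T)=\|Y\|_{X_T}+\sup_{[0,T]}|\omega-\omega_0| .$$

This quantity is finite and continuous in $T$. Indeed, [P] gives $v\in L^4_{loc}H^{s,3}\cap L^{8/3}_{loc}H^{s,4}$. By the fractional Leibniz rule,

$$\nu v\in L^2_{loc}H^{s,6/5},\qquad|v|^2\in L^1_{loc}H^{\sigma-1}.$$

By the dual Strichartz estimate, the quadratic variation of $e^{-t\mathcal A_0}Y$ is finite on compact intervals and small on short ones.

Assume now that $\eta=\eta(T)$ is small. By (5.4), on $[0,T]$ we have

$$\|\dot\omega\|_{L^1}\lesssim\eta^2,\qquad|\dot\theta-\omega_0|\lesssim\eta,\qquad\|E\|_{L^2\mathcal H_+}\lesssim\eta^2. \tag{5.6}$$

Duhamel's formula for (5.5) gives

$$Z(t)=G(t)+\int_0^te^{(t-t')\mathcal A_0}e^{(\theta(t)-\theta(t'))\mathcal J}\mathcal B_{\omega_0}Z(t')\,dt',$$

where $\|G\|_{L^2\mathcal H_-}\lesssim\delta+\eta^2$ by Proposition 5.1. By (5.2) and (5.6), the kernel of this equation differs from $K(t-t')$, in the operator norm on $\mathcal H_-$, by at most

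$$C\langle t-t'\rangle^{-3/2}\min(1,\eta|t-t'|).$$

The integral of this function over $t-t'>0$ is $O(\eta^{1/2})$. Young's inequality and Proposition 5.2 therefore give

$$\|Z\|_{L^2\mathcal H_-}\lesssim\delta+\eta^{3/2}.$$

We insert this in (5.5) and apply Proposition 5.1 once more. Together with (5.6), this yields

$$\eta(T)\lesssim\delta+\eta(T)^{3/2}.$$

Since $\eta(0)\lesssim\delta$, a continuity argument shows that, for small $\delta$, the decomposition exists for all $t\ge0$ and $\sup_T\eta(T)\lesssim\delta$. This proves the uniform bound in the theorem.

**Step 3. Convergence.** By (5.6), $\omega(t)$ has a limit $\omega_+$, and $|\omega_+-\omega_0|\lesssim\delta$. The profile $e^{-t\mathcal A_0}Y(t)$ has finite quadratic variation on $[0,\infty)$. It therefore converges in $\mathcal H$ to some $Y_+$. Let

$$(u_+,n_+,\partial_tn_+)=e^{t\mathcal A_0}Y_+ .$$

Since $(\phi_{\omega(t)},\psi_{\omega(t)})\to(\phi_{\omega_+},\psi_{\omega_+})$ in the Schwartz class, the asserted asymptotics follow.

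Finally, (5.2) and the density of $\mathcal H_+$ in $\mathcal H$ give $\|Z(t)\|_{\mathcal H_-}\to0$. By (5.4), $\gamma(t)\to0$, and hence $\dot\theta(t)\to\omega_+$. ∎
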